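# Irreducibility of the quantum $N$-body Coulomb problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation of $N\ge 3$ charged particles in space as a $D$-module. The masses are arbitrary positive numbers, and the charges and the energy are arbitrary non-zero numbers. We prove that if a differential operator with algebraic coefficients annihilates a single non-zero local solution, then its principal symbol lies in the ideal generated by the kinetic energy and the angular momentum. Consequently, the equation for rotation-invariant states defines an irreducible non-holonomic $D$-module, no non-zero solution is holonomic, and the Hamiltonian belongs to no non-degenerate quantum completely integrable system. The proof uses the monodromy of a formal wave operator along complex straight lines.

## 0. Introduction

**0.1.** Braverman, Etingof and Gaitsgory [BEG] showed that the generic eigenvalue problem of a quantum completely integrable system is an irreducible holonomic $D$-module. They used its differential Galois group to decide when it can be solved in quadratures.

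Their theory starts from a complete family of commuting operators. For a single Schrödinger equation there is a prior question: can any further linear equation be imposed on it without losing all solutions? An integral of motion, a separation of variables, or one solution in classical special functions would each give such an equation. We answer this question for atoms and molecules.

**0.2.** Fix $N\ge3$, masses $m_i>0$, and non-zero complex numbers $g_{ij}$. Let $X\subset(\mathbb C^3)^N$ be the subspace $\sum m_ix_i=0$, and let $\Delta$ be the Laplacian of the form $\sum m_ix_i^2$ on $X$. Put
$$P=\Delta-V-\kappa,\qquad V=\sum_{i<j}\frac{g_{ij}}{r_{ij}},\qquad r_{ij}^2=(x_i-x_j)^2 .$$
For charges $e_i$ and energy $E$ one has $g_{ij}=2e_ie_j$ and $\kappa=-2E$.

Let $K$ be the algebraic closure of $\mathbb C(X)$, and let $D$ be the ring of differential operators with coefficients in $K$. We write principal symbols as polynomials in the velocity $v\in X$. The symbol of $P$ is $v^2=\sum m_iv_i^2$. The infinitesimal rotations $\hat J_1,\hat J_2,\hat J_3$ commute with $P$, and their symbols are the components of $J=\sum m_i\,x_i\times v_i$.

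**Theorem.** *Let $\kappa\ne0$, and let $I\ne D$ be a left ideal containing $P$. Then the principal symbol of every element of $I$ belongs to the ideal $(v^2,J_1,J_2,J_3)\subset K[v]$.*

One may take for $I$ the annihilator of any non-zero germ of an analytic solution. No boundary or growth condition is imposed, so bound states, scattering states, resonances and Green functions are all covered.

**0.3.** A function is called *holonomic* if its derivatives span a finite-dimensional space over $K$. Holonomic functions form a ring closed under differentiation, integration of closed 1-forms, and algebraic substitutions. This ring contains the functions $e^{\int\omega}$ of [BEG]. It also contains polylogarithms and Bessel, hypergeometric and Heun functions of algebraic arguments.

**Corollary.**

1. *For $\kappa\neq0$ the module $D/(DP+\sum D\hat J_\alpha)$ is irreducible. Thus all non-zero rotation-invariant solutions of $P\psi=0$ satisfy exactly the same linear differential equations over $K$.*
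2. *For $\kappa\ne0$ no non-zero solution of $P\psi=0$ is holonomic.*
3. *The operator $\Delta-V$ belongs to no non-degenerate quantum completely integrable system on a variety étale over $X$.*

For two particles, holonomic solutions exist at every energy.

We do not treat infinitely heavy nuclei. Part (2) says nothing about non-holonomic expressions such as $e^{e^x}$. For $\kappa=0$ our proof gives Theorem 0.2 only when $\dim_KD/I=\infty$.

**0.4.** The classical prototype of Theorem 0.2 is the theorem of Bruns [Br] on algebraic integrals of the $N$-body problem. Integrating along free motions and watching for logarithms goes back to his proof. Monodromy and Galois obstructions to classical integrability are due to Ziglin [Zi] and Morales-Ruiz and Ramis [MR]; see [Ts], [MPC] for the $N$-body problem.

On the quantum side, Bartlett, Gibbons and Dunn [BGD] showed that the helium wave function is not a power series in the distances. Fock [Fo] introduced an expansion with logarithms, whose first terms have been computed (see [AM] and its sequels). These results concern expansions of a prescribed shape. Differential Galois theory has been applied mainly to Schrödinger equations in one variable [AMW], [Co].

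Irreducible non-holonomic $D$-modules were discovered by Stafford [St]. Bernstein and Lunts [BL] obtained them from operators with generic symbol, by combining Gabber's theorem [Ga] with the absence of smaller coisotropic cones. We borrow this outline. However, the symbol $v^2$ admits a great many coisotropic cones, so our obstruction must come from the potential.

**0.5.** The obstruction arises as follows. Microlocally, $P$ is conjugate to $\Delta-\kappa$ by a formal wave operator $\Omega$. An algebraic ideal returns to itself along suitable loops in a complex straight line, while $\Omega$ does not. The leading terms of the monodromy of $\Omega$ are explicit abelian integrals. We show that they must be constant on the leaves of a coisotropic variety attached to $I$, and we determine the varieties with this property.

**0.6.** Section 1 introduces these integrals. Section 2 reduces the main theorem to three statements. The two analytic ones are proved in Sections 3 and 4, and the geometric one in Sections 5 and 6. The Appendix supplies the formal solutions at infinity.

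**0.7. Notations.** All scalar products are complex bilinear, and a vector of square zero is called *null*. A point of an irreducible variety is *general* if it lies outside a suitable countable union of proper subvarieties. Thus each algebraic relation we meet at a general point holds identically near that point. We write $F^\gamma$ for the analytic continuation of $F$ along a loop $\gamma$. Unless indicated otherwise, $\nabla$ and $\Delta$ act on $x$.

## 1. Periods

**1.1.** Let $U=\{u\in\mathbb C^N:\sum m_iu_i=0\}$, with the form $\langle u,u'\rangle=\sum m_iu_iu_i'$. Then $X=U\otimes\mathbb C^3$, and we identify $T^*X$ with the space of $(x,v)\in X\times X$. We regard $x\in X$ as the linear map $U\to\mathbb C^3$ given by $u\mapsto x_u=\sum m_iu_ix_i$.

A *pair* of particles $i<j$ is identified with the vector $a\in U$ for which $x_a=x_i-x_j$. These vectors are real and pairwise non-proportional. Distinct pairs are *adjacent* if they share a particle, which happens exactly when $\langle a,b\rangle\ne0$. Put
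$$q_a=r_a^2=x_a^2,\qquad p_a=x_a\cdot v_a,\qquad \delta_a=q_av_a^2-p_a^2 .$$
We use two elementary facts.

- **(F1)** The $r_a$ are linearly independent over $\mathbb C(X)$.
- **(F2)** For general $x$ and $a\neq b$, the plane spanned by $x_a,x_b$ is non-degenerate. Hence a non-zero null vector is orthogonal to at most one $x_a$.

The *ray* of $(x,v)$ is the curve $t\mapsto(x+tv,v)$, and a dot denotes the derivative $v\cdot\nabla$ along rays. The *roots of $a$* are the roots of the polynomial $q_a(x+tv)$ in $t$.

We call $a$ *quadratic* if $v_a^2\neq0$, and *regular* if $\delta_a\ne0$. A regular pair has two simple roots if it is quadratic, and one otherwise. For a regular pair put
$$G_a=\frac{q_av_a-p_ax_a}{\delta_a\,r_a}.\qquad\text{Then}\qquad \dot\delta_a=0,\quad \dot G_a=-\frac{x_a}{r_a^3},\quad G_a^2=\frac1{\delta_a}. \tag{1}$$

**1.2.** Let $(x,v)$ be a point with $v\ne0$ and all $q_a\ne0$.

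**Definition.** A *period* at $(x,v)$ is a holomorphic germ on $T^*X$ of one of the following two kinds.

1. The integral $\oint_\gamma V(x+tv)\,dt$. Here $\gamma$ is a loop based at $t=0$ which avoids all roots and along which every $r_a$ returns to itself.
2. The integral $f_{ab}=\oint_{\partial B}G_a\cdot G_b\,dt$ along the ray. Here $a,b$ are adjacent and regular, and $B$ is a closed topological disc with $0\in\partial B$. The disc must contain exactly one root of $a$ and one root of $b$, both interior and possibly equal, and no root of any other pair.

Periods are invariant under infinitesimal rotations. The period $f_{ab}$ is homogeneous of degree $-1$ in $x$.

**1.3.** Consider germs $\sigma_{k,j}(x,v)$, homogeneous of degree $-j$ in $v$ and zero unless $k\ge1$ and $j\ge 2k-1$, which satisfy
$$2\dot\sigma_{1,1}=V,\qquad 2\dot\sigma_{k,j+1}=-\Delta\sigma_{k,j}-\sum_{k',j'}\nabla\sigma_{k',j'}\cdot\nabla\sigma_{k-k',j-j'}\quad(j\ge1). \tag{2}$$
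Then $\Omega=\exp\sum\sigma_{k,j}$ satisfies $2\dot\Omega+\Delta\Omega=V\Omega$. The index $k$ is the degree in the potential. The $\sigma_{k,j}$ are found by integration along rays, so they continue along any path in the ray that avoids the roots.

**Lemma.** *Let $f$ be a period. Put $(k,j)=(1,1)$ if it is of the first kind, and $(k,j)=(2,3)$ if it is of the second. There are a solution of (2) and a loop $\gamma$, along which all $r_a$ return, such that:*

- *$\sigma_{k,j}^\gamma-\sigma_{k,j}$ is a non-zero constant times $f$;*
- *every other $\sigma_{k',j'}$ changed by $\gamma$ has $j'>j$ and $k'\ge k$.*

*The same holds for all positive powers of $\gamma$.*

*Proof.* For the first kind this is clear.

For the second kind let $\gamma$ be $\partial B$ traversed twice. The equations for $\sigma_{1,j}$ are linear, so we solve them separately for each term $g_d/r_d$ of $V$. Call the solutions $\sigma^d_{1,j}$. For $d\ne a,b$ they are holomorphic along $B$.

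A Laurent series in half-odd powers of the distance to a simple root has a unique primitive of the same form. So for $d=a,b$ we can take all $\sigma^d_{1,j}$ to be $r_d$ times a meromorphic function along $B$. Then every $\sigma_{1,j}$ returns along $\gamma$.

By (1), $\nabla\sigma_{1,1}^d=\frac12g_d\,d\otimes G_d$ for $d=a,b$. Now integrate $2\dot\sigma_{2,3}=-(\nabla\sigma_{1,1})^2$ over $\gamma$. Apart from $\frac12g_ag_b\langle a,b\rangle G_a\cdot G_b$, each term of the square is either holomorphic along $B$ or changes sign after one turn. Hence the increment of $\sigma_{2,3}$ is $-\frac12g_ag_b\langle a,b\rangle f_{ab}$. $\square$

## 2. Admissible varieties

**2.1.** Let $Z\subset T^*X$ be coisotropic. On its smooth part, the symplectic orthogonal $\mathcal D\subset TZ$ of $TZ$ is spanned by the Hamiltonian fields of functions vanishing on $Z$. Its integral manifolds are the *leaves* of $Z$. A function is constant on the leaves if and only if its Hamiltonian field is tangent to $Z$.

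**Definition.** A closed irreducible coisotropic subvariety $Z\subset T^*X$ is *admissible* if:

- $Z$ dominates $X$ and is not the zero section;
- $v^2$ is constant on $Z$;
- every period at a general point of $Z$ is constant on the nearby leaves.

**2.2.** Let $I\neq D$ be a left ideal containing $P$. Its characteristic variety is the cone $\mathrm{Ch}(I)\subset K\otimes X$ defined by $\operatorname{gr}I$. As $x$ varies, each irreducible component sweeps out a subvariety of $T^*X$.

**Proposition 1.** *Every non-zero component of $\mathrm{Ch}(I)$ sweeps out an admissible variety, on which $v^2=0$.*

**Proposition 2.** *If $\mathrm{Ch}(I)=\{0\}$ and $\kappa\neq0$, then there is an admissible Lagrangian variety. It either satisfies $v^2=0$ or is stable under dilations of $x$.*

**2.3. Theorem.** *Let $Z$ be admissible, and assume one of the following:*

- **(A)** *$v^2=0$ on $Z$;*
- **(B)** *$Z$ is Lagrangian and stable under dilations of $x$.*

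*Then at a general point the Hamiltonian fields of $v^2,J_1,J_2,J_3$ are linearly independent, and their span contains $\mathcal D$.*

Since $\dim X\ge6$, such a $Z$ cannot be Lagrangian. In particular, case (B) turns out to be empty.

**2.4.** *Proof of Theorem 0.2.* By Proposition 2 and Theorem 2.3, $\mathrm{Ch}(I)\ne\{0\}$. Let $Z$ be as in Proposition 1. Theorem 2.3 gives $TZ\supset\ker d(v^2,J)$, so near a general point $Z$ is a union of level sets of $(v^2,J)$.

Fix a general $x$. The equations $J=0$ define a space of velocities of dimension $3N-6\ge3$. The form $v^2$ is non-degenerate on this space, since it is positive definite for real data. So the ideal $(v^2,J_1,J_2,J_3)$ is prime, and each affine quadric $\{v^2=0,\ J=\mathrm{const}\}$ is irreducible.

The fibre of the characteristic variety over $x$ contains an open piece of one such quadric, hence all of it. Being a closed cone, it also contains the asymptotic cone $\{v^2=0,\ J=0\}$. So every symbol in $\operatorname{gr}I$ lies in the prime ideal $(v^2,J_1,J_2,J_3)$. $\square$

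*Proof of Corollary 0.3.* The ideal $I_0=DP+\sum D\hat J_\alpha$ is proper, because non-zero invariant local solutions exist by the Cauchy–Kovalevskaya theorem. A proper ideal $I\supset I_0$ has $\operatorname{gr}I\subset\operatorname{gr}I_0$ by Theorem 0.2, so $I=I_0$. This proves (1).

A holonomic solution would have $\mathrm{Ch}(I)=\{0\}$, which proves (2).

In the situation of (3), the eigenvalue problem at a general point of the spectrum has finite non-zero rank [BEG, 1.2–1.3]. The eigenvalue of $\Delta-V$ at such a point is non-zero, contradicting (2). $\square$

## 3. The characteristic variety

**3.1.** We prove Proposition 1. The variety $Z$ is coisotropic by Gabber's theorem [Ga], and $v^2=0$ on it because $P\in I$.

Choose $Q_1,\dots,Q_s\in I$, of orders $d_i$, whose symbols generate $\operatorname{gr}I$. Let $Q$ be the column formed by them. Fix a general point of $Z$, and branches of the coefficients for which these symbols cut out $Z$ near that point.

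Let $\mathcal E$ be the ring of formal microdifferential operators at this point. Its elements are series of germs homogeneous in $v$, with the product $\sum\partial_v^\alpha A\,\partial_x^\alpha B/\alpha!$. We use the standard flatness property that the principal symbols of the ideal $\sum\mathcal EQ_i$ are generated by those of the $Q_i$ [SKK, Ch. II].

Put $P_0=\Delta-\kappa$. The equation for $\Omega$ says that $P\Omega=\Omega P_0$ in $\mathcal E$.

**3.2.** Since $[P,Q_i]\in I$, we have $(P-B)Q=QP$ for a matrix $B$ over $D$ with $\operatorname{ord}B_{il}\le d_i-d_l+1$. We solve
$$P_0C=C(P-B),\qquad\text{that is,}\qquad 2\dot C+\Delta_xC=-C(V+B),$$
for a matrix $C$ over $\mathcal E$ with $\operatorname{ord}C_{il}\le d_i-d_l$.

Order by order, this is a linear ordinary differential equation along rays. We take the identity as initial value on a transversal hyperplane. Then $C$ is invertible, and it continues along the ray away from the singularities of $V$ and $B$.

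The entries of $CQ\Omega$ commute with $P_0$, so they satisfy $2\dot A+\Delta_xA=0$. Solutions of this equation extend holomorphically along the whole ray, and therefore have no monodromy.

**3.3.** Let $f$ be a period, and take $\Omega$ and $\gamma$ from Lemma 1.3. After perturbing $\gamma$ and passing to a power, we may assume that $Q$ and $B$ return along it. Then $C^\gamma Q\Omega^\gamma=CQ\Omega$.

Put $T=\Omega^\gamma\Omega^{-1}$. The last identity shows that $Q_iT$, and hence $[Q_i,T]$, lies in $\sum\mathcal EQ_l$. The leading term of $T-1$ is a non-zero constant times $f$. So the Poisson bracket with $f$ preserves the ideal generated by the symbols of the $Q_i$. The Hamiltonian field of $f$ is therefore tangent to $Z$. $\square$

## 4. The holonomic case

**4.1.** We prove Proposition 2. Now $0<\dim_KD/I<\infty$.

The Appendix gives an integer $m\geq1$ and a finite sum $\Phi=\sum_{l>0}h^{-l}\Phi_l$, where $\Phi_l\in K$ is homogeneous of degree $l/m$. Near a general point $x_0$ it also gives a non-zero finite-dimensional space $\mathcal S$ of formal solutions $\psi=e^\Phi\sum h^lu_l(x)$ of
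$$\epsilon^2\Delta\psi=(\epsilon V+\kappa)\psi,\qquad \epsilon=h^m. \tag{3}$$
This space is stable under continuation along loops that lift to loops in a fixed finite cover.

Since $\kappa\ne0$, the lowest order of (3) shows that $\Phi$ has leading term $\epsilon^{-\rho}S$ with $\rho\ge1$. Moreover $(\nabla S)^2=\kappa$ if $\rho=1$, and $(\nabla S)^2=0$ if $\rho>1$.

Let $Z$ be the closure of the graph of $v(x)=\nabla S$. It is Lagrangian and is a union of rays. For $\rho=1$ it is stable under dilations of $x$. It remains to show that periods are constant on $Z$.

All loops below lie in the ray through $x_0$. We perturb them so as to avoid the countably many singular points of the coefficients.

**4.2.** Put $\eta=\epsilon^\rho$. A *symbol* is a Laurent series $A=\sum h^lA_l$ of holomorphic germs at $(x_0,v(x_0))$. It acts on series $\chi=e^\Phi\sum h^lu_l$ by
$$(A*\chi)(x)=\sum_\alpha\frac1{\alpha!}\,\partial_v^\alpha A(x,v(x))\,\big[(\eta\partial_y-v(x))^\alpha\chi(y)\big]_{y=x}.$$

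After conjugation by $e^\Phi$, each factor $\eta\partial_y-v(x)$ becomes $v(y)-v(x)+O(h)$. So the term with index $\alpha$ gains at least $h^{|\alpha|/2}$, and the sum converges $h$-adically. To leading order, $A$ acts as multiplication by the restriction to $Z$ of its lowest coefficient. We have
$$\Delta(A*\chi)-A*\Delta\chi=(2\eta^{-1}\dot A+\Delta A)*\chi. \tag{4}$$
Indeed, (4) holds when $A$ is polynomial in $v$, and each order in $h$ involves only a finite jet of $A$.

**4.3. Lemma.** *Let $\chi\ne0$ solve $\epsilon^2\Delta\chi=\kappa\chi$. Suppose that $\chi$ continues along a loop $\gamma$ along which $\Phi$ returns. Then $\chi^\gamma=c\chi$ for some $c\in\mathbb C((h))$.*

*Proof.* Let $\Sigma\ni x_0$ be a hyperplane transversal to the ray. The lowest coefficient of a non-zero solution satisfies a homogeneous linear equation of first order along rays. Hence a solution with phase $\Phi$ is determined by its restriction to $\Sigma$.

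For a series $u$ of functions on $\Sigma$, let $A_u$ be the symbol with $2\dot A_u+\eta\Delta A_u=0$ and $A_u=u$ over $\Sigma$. It has no monodromy along the ray. By (4) its action commutes with $\Delta$, and on $\Sigma$ it acts as multiplication by $u$.

Let $\partial$ be a constant vector field tangent to $\Sigma$. On $\Sigma$, write $\chi=e^\Phi u$ and $\partial\chi=e^\Phi u'$. By uniqueness, $A_u*\partial\chi=A_{u'}*\chi$. Continuing this along $\gamma$ and restricting to $\Sigma$ gives $u\,\partial\chi^\gamma=u'\chi^\gamma$. So $\chi^\gamma/\chi$ is constant on $\Sigma$, and uniqueness finishes the proof. $\square$

**4.4.** Let $f$ be a period, with $(k,j)$, $\sigma$ and $\gamma$ as in Lemma 1.3. Replace $\gamma$ by a power which acts on $\mathcal S$, and choose an eigenvector $\psi\in\mathcal S$. Put
$$\Omega_\epsilon=\exp\sum\epsilon^{j'\rho-k'}\sigma_{k',j'}.$$
This is a symbol, because $j'\ge2k'-1$ and $\rho\geq 1$. Its lowest coefficient vanishes nowhere, so we can write $\psi=\Omega_\epsilon*\chi$. By (2) and (4), $\chi$ satisfies the hypotheses of Lemma 4.3. Consequently
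$$(\Omega_\epsilon^\gamma-c\,\Omega_\epsilon)*\chi=0\qquad\text{for some }c\in\mathbb C((h)).$$

By Lemma 1.3, $\Omega^\gamma_\epsilon=\Omega_\epsilon\exp(\epsilon^{j\rho-k}f_1+\cdots)$, where $f_1$ is a non-zero constant times $f$. The omitted terms have higher order, since they have $j'>j$ and $j'-j\ge2(k'-k)$.

So the lowest coefficient of $\exp(\epsilon^{j\rho-k}f_1+\cdots)-c$ vanishes on $Z$. This forces $f$ to be constant on $Z$. $\square$

## 5. Periods of the first kind

In Sections 5 and 6, $Z$ is as in Theorem 2.3 and $(x,v)$ is a general point of $Z$. If $y_a\cdot v_a\ne0$, we write $\hat y_a=y_a/(y_a\cdot v_a)$. A simple root $t_a$ of $a$ is a holomorphic function of $(x,v)$. With $y=x+t_av$ we have
$$\nabla_xt_a=-a\otimes\hat y_a,\qquad \nabla_vt_a=t_a\nabla_xt_a. \tag{5}$$

**5.1.** Call two quadratic pairs equivalent if their polynomials $q(x+tv)$ are proportional. In an equivalence class $\mathcal A$ we can choose square roots $|v_d|=\theta r_d$ of $v_d^2$ with a common factor $\theta$.

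**Lemma.** *The function $\varphi=\sum_{d\in\mathcal A}g_d/|v_d|$ is constant on the leaves.*

*Proof.* The form $V\,dt$ lives on the Galois cover of the $t$-line defined by all the $r_d$. The integrals of its isotypic components over cycles are constant linear combinations of periods of the first kind.

The class $\mathcal A$ contributes $\varphi\,dt/\sqrt{q(t)}$ with $q$ monic and quadratic. If $q$ has distinct roots, this is a whole isotypic component, and $\pm\varphi$ is its residue at infinity. If $q$ has a double root, then $\pm\varphi$ is the residue of the invariant component at that root. $\square$

**Corollary.** *Consider a curve in the leaf through $(x,v)$, with parameter $s$. Suppose that for some $\beta(s)\neq0$ the functions $\beta$ and $\beta v_d^2$, $d\in\mathcal A$, are polynomials of degree at most $2$. Then all these $v_d^2$ are constant on the curve.*

*Proof.* Inverse square roots of pairwise non-proportional polynomials of degree at most $2$ are linearly independent. Apply this to the identity $\sum g_d(\beta v_d^2)^{-1/2}=\varphi\,\beta^{-1/2}$. A non-constant $v_d^2$ would make a non-empty partial sum $\sum g_d/r_d$ vanish at $x$, contrary to (F1). $\square$

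**5.2. Proposition.** *The Gram form $(u,u')\mapsto v_u\cdot v_{u'}$ is constant on the leaves.*

*Proof.* The numbers $v_a^2$ determine the Gram form. By Lemma 5.1 it suffices to show that no class $\mathcal A$ contains two distinct pairs $a,b$.

Suppose that one does. Let $t_0$ be a root of the class and put $y=x+t_0v$. The shift by $t_0$ along rays is symplectic and preserves $Z$, so we may compute at $(y,v)$.

*Case of simple roots.* The function $t_a-t_b$ vanishes on $Z$, so its Hamiltonian trajectory lies in a leaf. By (5), along this trajectory $y$ is fixed and
$$dv/ds=a\otimes\hat y_a-b\otimes\hat y_b .$$
Put $k=\langle a,b\rangle\,y_a\cdot y_b$.

Suppose $k=0$. Then $p_a,p_b$ are constant and $v$ is linear in $s$. By Corollary 5.1, $v_a^2$ and $v_b^2$ are constant, that is,
$$\langle a,a\rangle=\langle a,b\rangle\,v_a\cdot\hat y_b,\qquad \langle b,b\rangle=\langle a,b\rangle\,v_b\cdot\hat y_a .$$
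So $\langle a,b\rangle\ne0$, and the null vectors $y_a,y_b$ are orthogonal, hence proportional. Multiplying the two equations gives $\langle a,a\rangle\langle b,b\rangle=\langle a,b\rangle^2$, which is false.

Suppose $k\ne0$. Write $v=v^0+\mu\,a\otimes y_a+\mu'\,b\otimes y_b$. Then $p_a=p_a^0+k\mu'$ and $p_b=p_b^0+k\mu$. The product $p_ap_b$ is constant, while $p_a$ is not. Further,
$$v_a^2=(v_a^0)^2+2\langle a,a\rangle\mu p_a+2\langle a,b\rangle\mu'\,v_a^0\cdot y_b$$
is an affine function of $p_a$. Likewise $v_b^2$ is affine in $p_b$.

The ratio $v_d^2/p_d$ is the same for all $d\in\mathcal A$. It is affine both in $1/p_a$ and in $1/p_b$, so it is constant. Each $p_d$ is affine in $(p_a,p_b)$. Hence Corollary 5.1 applies with parameter $p_a$ and $\beta=p_a$. It says that $v_a^2=\mathrm{const}\cdot p_a$ is constant, a contradiction.

*Case of a double root.* Now $y_d^2=y_d\cdot v_d=0$ for all $d\in\mathcal A$. Put $\tau_d=p_d/v_d^2$. The functions $\delta_d$ and $\tau_d-\tau_{d'}$, for $d,d'\in\mathcal A$, vanish on $Z$. So do their Poisson brackets.

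We claim that $y_d=y_{d'}=0$ whenever $d,d'\in\mathcal A$ are adjacent. The bracket $\{\delta_d,\tau_d-\tau_{d'}\}$ gives $y_d\cdot y_{d'}=0$. If both vectors were non-zero, they would be proportional and orthogonal to both $x_d$ and $x_{d'}$, contrary to (F2). So we may assume $y_{d'}=0$. Then $x_{d'}\times v_{d'}$ vanishes on $Z$, and its bracket with $\tau_d-\tau_{d'}$ gives $y_d\times v_{d'}=0$. Since $y_d$ is null and $v_{d'}$ is not, $y_d=0$.

Finally, $\{\varphi,\tau_a-\tau_b\}=0$ reads
$$\sum_{d\in\mathcal A}\frac{g_d}{r_d^3}\left(\langle a,d\rangle\frac{v_a\cdot v_d}{v_a^2}-\langle b,d\rangle\frac{v_b\cdot v_d}{v_b^2}\right)=0 .$$
By the claim, we may replace $v$ by $x$ in every term. The expression in parentheses for $d=a$ is then a non-zero rational function of $x$. This contradicts (F1). $\square$

## 6. Periods of the second kind

**6.1.** Let $\Pi\subset\mathbb C^3$ be the image of $v$, and put $R=(\ker v)^\perp\subset U$. For a symmetric operator $A$ on $U$, define $Av\in X$ by $(Av)_u=v_{Au}$. By Proposition 5.2 the maps
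$$(x,v)\mapsto(x+Av,v) \tag{6}$$
preserve $Z$. They are symplectic and commute with rotations.

Let $Y$ be the closure of the projection of $Z$ to the velocities, and let $C\subset X$ be its conormal space at $v$. Then $(x+C,v)\subset Z$, and the directions in $C$ are tangent to the leaves. Since the rank of $v$ is maximal on $Y$, we have $C\supset\ker v\otimes\Pi^\perp$.

Let $\mathcal N\supset C$ be the space of those $n\in X$ for which $(n,0)$ lies in $\mathcal D$ modulo infinitesimal rotations. It is the same space at all the points (6).

Call a pair *moving* if $v_a\ne0$. We need two observations.

**(a)** For $a\ne b$, the vectors $Aa,Ab$ are subject only to $\langle Aa,b\rangle=\langle a,Ab\rangle$. So $((Av)_a,(Av)_b)$ fills $\Pi\oplus\Pi$ unless $a,b\in R$. In that case it fills the hyperplane $\ell_b(w)=\ell_a(w')$, where $\ell_d(v_u)=\langle u,d\rangle$.

**(b)** If a moving pair is not regular, then $\delta_a$ vanishes at all translates of $x$ by $Av$ and by $C$. This is impossible when $\Pi$ is non-degenerate of dimension at least $2$. If $\Pi$ has radical $\mathbb C\nu$, it forces $x_a\cdot\nu=0$. If $\Pi$ is a non-null line, it forces $a\in R$. By (F2), *at most one moving pair is not regular*.

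**6.2.** Let $a,b$ be adjacent. A point $y$ with $(y,v)\in Z$ is a *corner* for $a,b$ if $y_a,y_b$ are linearly independent null vectors with $y_a\cdot v_a\ne0$ and $y_b\cdot v_b\ne0$. At a corner $y_a\cdot y_b\neq0$.

**Lemma 1.** *Let $y$ be a corner. Suppose that on general nearby rays of $Z$ the roots of $a,b$ near $t=0$ are not roots of a third pair. Then (B) does not hold.*

*Proof.* Integrate $G_a\cdot G_b\,dt$ over a small circle around $t=0$. At $(y,v)$ the result is
$$\pm\pi i\,(y_a\cdot y_b)\,(p_ap_b)^{-3/2}\ne0 .$$
At general nearby points of $Z$ this integral is a period $f_{ab}$. Under (B) it would be both constant on $Z$ and homogeneous of degree $-1$, hence zero. $\square$

**Lemma 2.** *A root of a regular pair is not a root of any other pair. Consequently, under (B) there are no corners.*

*Proof.* Let a simple root $t_a$ of $a$ be a root of $b$, and put $y=x+t_av$. If it is a double root of $b$, put $t_b=-p_b/v_b^2$. In either case $t_a=t_b$ on $Z$, and $\nabla t_b=-b\otimes w$ for some $w$.

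Let $v^*:\mathbb C^3\to U$ be the transpose of $v$. Differentiating $t_a=t_b$ along (6) shows that the symmetric product of $a$ with $v^*\hat y_a$ equals that of $b$ with $v^*w$. Since $\langle v^*\hat y_a,a\rangle=1$, we obtain
$$\langle a,b\rangle\neq0,\qquad v^*\hat y_a=b/\langle a,b\rangle,\qquad v^*w=a/\langle a,b\rangle .$$
In particular, no third pair has this root.

These relations persist along (6). They show that $\dim\Pi\ge2$, and that the null vector $y_a$ stays orthogonal to a fixed non-zero vector of $\Pi$. So the direction of $y_a$ stays fixed while $x_a=y_a-t_av_a$ sweeps out an open part of $x_a+\Pi$. Hence $\Pi$ is the non-degenerate plane spanned by $y_a$ and $v_a$.

By 6.1(b), $b$ is regular, so by symmetry $y_b\in\Pi$. Thus $y$ is a corner, and
$$v^2=\frac{2\langle v^*\hat y_a,v^*\hat y_b\rangle}{\hat y_a\cdot\hat y_b}\ne0 .$$
This excludes (A), and Lemma 1 excludes (B). $\square$

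**6.3. Lemma.** *Let $a,b$ be adjacent and regular, and let $n\in\mathcal N$. Put $q=q_aq_b$, regarded as a polynomial in $t$.*

1. *For small $A$, at the point $(x+Av,v)$ the derivative $\partial_n$ kills the integral of $G_a\cdot G_b\,dt$ over every cycle of the affine curve $w^2=q(t)$.*
2. *Let $y=x+Av$, with $A$ arbitrary, be a corner on whose ray $q$ is not a square. Then $\hat y_a\cdot n_a=\hat y_b\cdot n_b$.*

*Proof.* The homology of the curve is generated by loops around arcs joining a root of $a$ to a root of $b$. By Lemma 2 of 6.2, the integrals over these loops are periods. This proves (1).

Write $G_a\cdot G_b=F/\sqrt q$, where $\deg_tF\le2$. By (1), the form $\partial_n(F/\sqrt q)\,dt$ is exact. Its odd primitive is $\Theta/\sqrt q$, where $\Theta$ is a polynomial of degree at most $3$ satisfying
$$2q\dot\Theta-\dot q\,\Theta=2q\,\partial_nF-F\,\partial_nq .$$
The left side is injective in $\Theta$ whenever $q$ is not a square. So $\Theta$ is a rational function of $A$, regular at the given corner.

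At a simple root of $q$ belonging to $d\in\{a,b\}$, the equation gives $\Theta=F\,\partial_nq_d/\dot q_d$. As we approach the corner, a root of $a$ and a root of $b$ tend to $0$. Therefore
$$F(0)\,\hat y_a\cdot n_a=\Theta(0)=F(0)\,\hat y_b\cdot n_b .$$
Since $F(0)=\hat y_a\cdot\hat y_b\ne0$, this proves (2). $\square$

**Corollary.** *Suppose that for some family of points $y=x+Av$, the vector $y_b$ is fixed and null with $y_b\cdot v_b\neq0$, while $y_a$ fills an affine plane not containing $0$. Suppose also that either exactly one of $a,b$ is quadratic, or both are and $y_a\cdot v_a$ is non-constant on this plane. Then $n_a\in\mathbb Cv_a$.*

*Proof.* The plane meets almost every null line. Almost all of the intersection points give corners where $q$ is not a square. Put $s=\hat y_b\cdot n_b$. By the Lemma, $n_a-sv_a$ is orthogonal to almost all null vectors, so it is zero. $\square$

We now prove Theorem 2.3 by going through the possibilities for $\Pi$. We will use the following elementary remark.

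**Remark.** If $\dim\Pi\ge2$ and $n_a\in\mathbb Cv_a$ for all moving $a$, then $n\in\mathbb Cv$. Indeed, choose three particles with non-collinear velocities. After subtracting a multiple of $v$ and a common translation, $n$ vanishes on these three. For any other particle $l$, the vector $n_l$ is then proportional to two independent vectors $v_l-v_i$, so it is zero.

**6.4. The case $\dim\Pi=3$.** Let $n\in\mathcal N$, and let $a$ be moving. We choose an adjacent moving pair $b$ as follows.

- If $a$ is not quadratic, take $b$ quadratic. Such a $b$ exists, since otherwise all velocities would lie on one line.
- If $a$ is quadratic, take $b$ not proportional to $v^*v_a$. This is possible because $a$ has at least two moving neighbours.

Both pairs are regular. By 6.1(a), Corollary 6.3 applies with a general null $y_b$. So $n_a\in\mathbb Cv_a$, and the Remark gives $\mathcal N=\mathbb Cv$.

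A vector of $\mathcal D$ preserves the Gram form, so it moves $v$ by an infinitesimal rotation. Hence $\mathcal D$ lies in the span of the rotations and of $(v,0)$. These four fields are independent, so Theorem 2.3 holds in this case.

**6.5. The case $\dim\Pi=2$, $N\ge4$, does not occur.** We first find adjacent regular pairs $a,b$, at least one of them quadratic, with $a\notin R$ and $v_a\notin\Pi^\perp$.

Since $\dim R=2$, the pairs lying in $R$ either are mutually disjoint or form a triangle. In the triangle case, every particle $l$ outside the triangle has $v_l=0$.

Suppose $\Pi$ is non-degenerate. Take a quadratic pair and a moving neighbour. If both lie in $R$, we are in the triangle case, and we replace the neighbour by a moving pair joining the quadratic pair to $l$. Let $a$ be one of the two that is not in $R$.

Suppose $\Pi=\nu^\perp$. The quadratic pairs are those with $v_i\not\equiv v_j \bmod\nu$, so they form a complete multipartite graph. At least two of them lie outside $R$. In the triangle case, two of them contain $l$. Otherwise, the graph contains $K_{1,3}$ or $K_{2,2}$, and only disjoint edges are removed. By 6.1(b), one of these two pairs is regular and has a regular neighbour. Call it $a$.

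In both cases $x_a\notin\Pi$. In the first, this is because $C$ moves $x_a$ along $\Pi^\perp$; in the second, because $a$ is regular. By 6.1(a), Corollary 6.3 applies to the plane $x_a+\Pi$. So $n_a\in\mathbb Cv_a$ for all $n\in\ker v\otimes\Pi^\perp$. This contradicts $a\notin R$ and $v_a\notin\Pi^\perp$.

**6.6. The case $\dim\Pi=2$, $N=3$.** Here $v$ is injective, and any two pairs are adjacent.

*Step 1: there are two regular quadratic pairs.* Suppose not. By 6.1(b), one of the following two situations occurs. In both, computing with the basis dual to $a,b$ shows that $v^2\neq0$. So (B) holds, and it suffices to find a corner.

In the first situation, $\Pi$ is non-degenerate and $v_a,v_b$ are null. Define $A$ by $Aa=\langle a,a\rangle b$ and $Ab=\langle b,b\rangle a$. By dilation invariance $(Av,v)\in Z$, and $Av$ is a corner.

In the second situation, $\Pi=\nu^\perp$, $v_b=\nu$, $v_a^2\ne0$, and both $\alpha=x_a\cdot\nu$ and $\beta=x_b\cdot\nu$ are non-zero. For $y=x+Av$ write
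$$y_a=x_a+\xi v_a+\zeta\nu,\qquad y_b=x_b+\xi'v_a+\zeta'\nu .$$
The equations $y_a^2=y_b^2=0$ determine $\zeta$ and $\zeta'$. The symmetry of $A$ then becomes the equation of a conic in $(\xi,\xi')$, with quadratic part proportional to
$$\langle b,b\rangle\xi^2/\alpha-\langle a,b\rangle\xi'^2/\beta .$$
The points that fail to be corners lie on two lines, $\xi=\mathrm{const}$ and $\xi/\alpha-\xi'/\beta=\mathrm{const}$. The conic is not contained in their union, so a corner exists.

*Step 2: the residue at infinity.* Let $a,b$ be regular and quadratic, and let $n\in\mathcal N$. Let $\pi_a$ be the component of $x_a$ orthogonal to $v_a$. As $t\to\infty$,
$$|v_a|\,G_a=-\frac{\pi_a}{\pi_a^2}+\frac{v_a}{v_a^2\,t}+O(t^{-2}).$$
By Lemma 6.3(1), applied to a loop around infinity, $\partial_n$ kills
$$\frac{\pi_a\cdot v_b}{\pi_a^2\,v_b^2}+\frac{\pi_b\cdot v_a}{\pi_b^2\,v_a^2}$$
at all points (6).

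Use null coordinates in $v_a^\perp$, and let $\pi_\pm,w_\pm,n_\pm$ be the coordinates of the projections of $x_a,v_b,n_a$. The first term is proportional to $w_+/\pi_++w_-/\pi_-$. The operators $A$ with $Ab=0$ fix $\pi_b$ and move $\pi_a$ along $w\neq0$. Hence
$$\frac{w_+n_+}{(\pi_++sw_+)^2}+\frac{w_-n_-}{(\pi_-+sw_-)^2}$$
does not depend on $s$. This gives $n_a\in\mathbb Cv_a$ in each of two cases:

- **(i)** $n_a\in\Pi$, for then $(n_+,n_-)$ is a multiple of $(w_+,w_-)$;
- **(ii)** $\Pi$ is non-degenerate and $x_a\notin\Pi$, for then $w_\pm\neq0$ and the two poles are distinct.

*Step 3: conclusion.* Suppose $Av\in C$. By (i), $a$ and $b$ are eigenvectors of $A$. They are not orthogonal, so $A$ is scalar. Therefore the Gram form satisfies no relation on $Z$ other than $v^2=\mathrm{const}$. In particular, $\Pi$ is non-degenerate, and all three pairs are regular and quadratic.

We claim that every $n\in\mathcal N$ takes values in $\Pi$. If $x$ does not take values in $\Pi$, then (ii) applies to two pairs, and the claim follows.

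If $x$ does take values in $\Pi$, then $J\cdot v_a$ and $J\cdot v_b$ vanish on $Z$. So does their bracket, which is $\pm J\cdot(v_a\times v_b)$. Hence $J=0$ on $Z$. It follows that $\sum m_i\,n_i\times v_i=0$, which again forces $n$ to take values in $\Pi$.

Now (i) applies to all three pairs, so $\mathcal N=\mathbb Cv$. We finish as in 6.4.

**6.7. The case $\dim\Pi=1$ does not occur.** Write $v=\lambda\otimes e$ and $\lambda_a=\langle\lambda,a\rangle$. Note that if the line $\mathbb C\lambda$ is constant on $Z$, then $C\supset\lambda^\perp\otimes\mathbb C^3$.

There are adjacent regular pairs $a,b$. Indeed, the moving pairs form a complete multipartite graph, and at most one of them is not regular. This settles the matter unless $N=3$ and one pair is not moving. In that case $\mathbb C\lambda$ is constant and contains neither of the other two pairs, so translations by $C$ show that both are regular.

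*Suppose $e^2=1$.* Let $\pi_a$ now denote the component of $x_a/\lambda_a$ orthogonal to $e$, and choose $\varrho_a$ with $\varrho_a^2=-\pi_a^2\ne0$. Do the same for $b$. By 6.1(a) there is $y=x+Av$ with
$$y_a=\lambda_a(\pi_a+\varrho_ae),\qquad y_b=\lambda_b(\pi_b+\varrho_be).$$
This is a corner unless $\pi_a/\varrho_a=\pi_b/\varrho_b$. The polynomial $q$ on its ray is a square only if $\varrho_a=\varrho_b$.

One of the two signs of $\varrho_b$ gives a corner, so (B) fails. Hence $\langle\lambda,\lambda\rangle=0$, and $C\supset\lambda\otimes e^\perp$. These translations add the same vector to $\pi_a$ and $\pi_b$, so $\pi_a\neq-\pi_b$ at a general point. Therefore one of the two signs gives a corner where $q$ is not a square.

Apply Lemma 6.3(2) to all $n\in\lambda\otimes e^\perp$. It gives $\pi_a/\varrho_a=\pi_b/\varrho_b$, a contradiction.

*Suppose $e^2=0$.* Put $\alpha=x_a\cdot e$, $\beta=x_b\cdot e$ and $w=x_a/\alpha-x_b/\beta\in e^\perp$. From (1) we get
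$$G_a\cdot G_b=-\frac{\lambda_a\beta\,(t-t_a)+\lambda_b\alpha\,(t-t_b)+\frac12\alpha\beta w^2}{p_ap_b\,r_ar_b},$$
and hence
$$f_{ab}=\pm\frac{\pi i}2\,(p_ap_b)^{-3/2}\Big[(\lambda_a\beta-\lambda_b\alpha)(t_b-t_a)+\alpha\beta w^2\Big].$$
This function must be invariant under translations by $C$.

The Gram form vanishes on $Z$, so $C\supset U\otimes e$. These translations change only $t_b-t_a$ in the formula. Therefore $\lambda_a\beta=\lambda_b\alpha$.

Next, $C\supset\lambda^\perp\otimes e^\perp$, and these translations must preserve $w^2$. So $\lambda$ is proportional to $a/\alpha-b/\beta$, hence to $a/\lambda_a-b/\lambda_b$. Thus $\lambda$ spans one of the two null lines in the plane spanned by $a$ and $b$.

The line $\mathbb C\lambda$ is therefore constant on $Z$, and $C\supset\lambda\otimes\mathbb C^3$. These translations preserve $\alpha\beta w^2$, which is a non-zero multiple of $x_\lambda^2\ne0$. But they change $p_ap_b$, so they change $f_{ab}$.

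This contradiction completes the proof of Theorem 2.3. $\square$

## Appendix

**A.1.** We construct the space $\mathcal S$ of 4.1. The module $D/I$ comes from a finite-dimensional module $M$ over a finite extension of $\mathbb C(X)$.

Let $z$ be a linear coordinate on $X$, and let $z_1,z_2,\dots$ be the ratios of the other coordinates to $z$. Let $\vartheta$ be the Euler field. By Puiseux's theorem, the field of definition of $M$ embeds in $L((s))$. Here $s=z^{-1/m}$, and $L$ is a finite extension of $\mathbb C(z_1,z_2,\dots)$ containing all $r_a/z$.

We apply the Turrittin–Levelt theorem [PS, Ch. 3] to $\vartheta$, with field of constants $L$. After enlarging $L$ and $m$, it gives
$$M\otimes L((s))=\bigoplus_\Phi M_\Phi,\qquad \Phi\in s^{-1}L[s^{-1}].$$
In a suitable basis of $M_\Phi$, the operator $\vartheta'=\vartheta-\vartheta(\Phi)$ has a matrix with entries in $L$. We may assume that its eigenvalues lie in $L$ and do not differ by non-zero elements of $\frac1m\mathbb Z$. There are no non-zero $\vartheta$-morphisms between distinct summands.

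**A.2.** Each $\partial=\partial/\partial z_i$ commutes with $\vartheta$. Its off-diagonal blocks are $\vartheta$-morphisms, so $\partial$ preserves every $M_\Phi$.

Let $W\subset M_\Phi$ be the $L$-span of the chosen basis. It is a sum of generalized eigenspaces of the $L$-linear operator $\vartheta'$ on $M_\Phi$. The operator $\partial'=\partial-\partial(\Phi)$ commutes with $\vartheta'$. If $\alpha\in L$ and $(\vartheta'-\alpha)^kw=0$, then $(\vartheta'-\alpha)^{k+1}\partial'w=0$. So $\partial'W\subset W$.

Hence the twisted derivations make $W\otimes L(s)$ a connection of finite rank on a finite cover of an open subset of $X$. Constant vector fields on $X$ map $s^lW$ to $s^{l+m}W$.

**A.3.** Choose $\Phi$ so that the generator of $M$ has a non-zero component $\sum s^lw_l$ in $M_\Phi$, with $w_l\in W$. Write $\Phi=\sum\Phi_l$ with $\Phi_l\in s^{-l}L$.

This component is killed by $P$. Separate the resulting equation by powers of $s$, and mark the power $s^l$ by $h^l$. We find that for every local horizontal functional $\ell$ on $W\otimes L(s)$, the series
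$$\exp\Big(\sum h^{-l}\Phi_l\Big)\sum h^l\,\ell(s^lw_l)$$
solves (3). These series form the required space $\mathcal S$. It is finite-dimensional and non-zero. It is stable under monodromy because the space of horizontal functionals is. $\square$
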